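\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\N}{\mathbb{N}}
\newcommand{\NN}{\N^{\N}}
\newcommand{\K}{\N^{\N}_*}
\newcommand{\cat}{{}^\smallfrown}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\ct}[1]{\underline{#1}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\Sig}[1]{\mathbf{\Sigma}^0_{#1}}
\newcommand{\Pii}[1]{\mathbf{\Pi}^0_{#1}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{introtheorem}{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}

\begin{abstract}
For every positive integer $m$, we show that the Borel functions between analytic metric spaces that are not Baire class $m$ have a finite basis under closed continuous embeddability. The case $m=1$ is due to Carroy and Miller.
\end{abstract}

\title[The finite Baire classes]{Bases for functions beyond each finite Baire class}
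\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

A metric space is \emph{analytic} if it is empty or a continuous image of $\NN$. A function between metric spaces is \emph{Baire class $m$} if the preimages of open sets are $\Sig{m+1}$.

Suppose that $\phi\colon X\to Y$ and $\phi'\colon X'\to Y'$. As in \cite{CM}, a pair $(\pi_X,\pi_Y)$ is a \emph{closed continuous embedding} of $\phi$ into $\phi'$ if $\pi_X$ is a homeomorphism of $X$ onto a closed subset of $X'$, $\pi_Y$ is a homeomorphism of $\cl{\phi(X)}$ onto a closed subset of $\cl{\phi'(X')}$, and $\phi'\circ\pi_X=\pi_Y\circ\phi$. A \emph{basis} for a class of functions is a subclass such that each function in the class receives a closed continuous embedding from one in the subclass.

Basis theorems for embeddability of functions go back to Solecki \cite{Solecki}. Among the Borel functions between analytic metric spaces, Carroy and Miller \cite{CM} found a basis of size twenty-four for those that are not Baire class one, and a basis of size twenty-seven for those that are not $\sigma$-continuous with closed witnesses. Such results do not follow from a well-quasi-ordering principle, since topological embeddability is a complete analytic quasi-order already on continuous functions \cite{CPV}. At the higher Baire classes, Day, Downey, and Westrick \cite{DDW} identified minimal real-valued functions under a much coarser reducibility. We extend the finite basis theorem itself to every finite level.

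\begin{introtheorem}\label{intro:Baire}
For every positive integer $m$, the class of Borel functions between analytic metric spaces that are not Baire class $m$ has a finite basis.
\end{introtheorem}

This is the case $\Gamma=\Sig1$ of the next result. By the Jayne--Rogers theorem \cite{JR}, the other class considered in \cite{CM} is obtained by taking $\Gamma=\Pii1$ and $m=1$.

\begin{introtheorem}\label{intro:general}
Suppose that $m$ is a positive integer, $1\le\xi<\omega_1$, and $\Gamma$ is $\Sig\xi$ or $\Pii\xi$. Then the class of Borel functions between analytic metric spaces under which the preimage of some set in $\Gamma$ is not $\Sig{m+1}$ has a finite basis.
\end{introtheorem}

The sizes of these bases cannot be bounded independently of $m$.

\begin{introtheorem}\label{intro:lower}
Every basis for the class in Theorem \ref{intro:Baire} has at least $m$ elements.
\end{introtheorem}

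We do not compute the least size of a basis, so we do not recover the numbers twenty-four and twenty-seven. We also leave open the case of the infinite Baire classes.

We take from \cite{CM} the strategy of applying a Hurewicz-type dichotomy and then stabilizing the function with meet-preserving maps. The dichotomy is now that of Louveau and Saint Raymond \cite{LSR}. The extension order is replaced by a finite sequence of tree orders, which form a resolution family in the sense of Debs and Saint Raymond \cite{DSR}. The same structure underlies Montalb\'an's true stages (see \cite{Montalban,DGHT}). The main new ingredients are a Ramsey theorem for a generic such family, and a compactification on which continuous functions have finitely many canonical forms.

In \S\ref{s:embeddings}, we introduce the orders and their embeddings. In \S\ref{s:colorings}, we prove the Ramsey theorem. In \S\ref{s:compactification}, we study the compactification. In \S\ref{s:strata}, we partition $\NN$ into Polish strata, one of which serves as the test set for the dichotomy. In \S\ref{s:canonical}, we reduce Borel functions on a Cantor space to finitely many forms. Theorems \ref{intro:Baire}--\ref{intro:lower} are proved in \S\ref{s:bases}.

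\section{Meet embeddings}\label{s:embeddings}

Fix $n\in\N$, which will eventually be $m-1$. Set $T=\N^{<\N}$, and write $\sqsubseteq$ and $\sqsubset$ for extension and proper extension. If $u\sqsubset t$, then $t(|u|)$ is the \emph{direction} of $t$ at $u$. We often denote composition by juxtaposition.

By recursion on length, we assign nodes $t^{(0)},\dots,t^{(n)}\sqsubset t$ to each $t\ne\emptyset$. We write $s\le_k t$ if $s$ is obtained from $t$ by zero or more applications of $r\mapsto r^{(k)}$. A \emph{type over $u$} is a sequence $\alpha=(\alpha_0,\dots,\alpha_n)$ such that
\[
\alpha_0=u\quad\text{and}\quad\alpha_k\le_k\alpha_{k-1}\text{ for all }0<k\le n.
\]
There are finitely many types over $u$, and they depend only on the assignments made to the initial segments of $u$. We make the assignments to the nodes $t=u\cat(i)$ so that $(t^{(0)},\dots,t^{(n)})$ is always a type over $u$, and each type over $u$ occurs for infinitely many $i$. We call $t$ a \emph{child} of $u$ of this type.

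Each $\le_k$ is a tree order with root $\emptyset$, and $\le_0$ is $\sqsubseteq$. Let $\wedge_k$ be the meet operation of $\le_k$. We use without mention the fact that if $r,s\le_k t$ and $r\sqsubseteq s$, then $r\le_k s$.

\begin{proposition}\label{orders}
Suppose that $k<n$ and $r\le_{k+1}t$. Then $r\le_k t$, and $r\le_{k+1}s$ whenever $r\le_k s\le_k t$.
\end{proposition}

\begin{proof}
If $r\ne t$, then $r\le_{k+1}t^{(k+1)}\le_{k+1}t^{(k)}$. Both claims therefore follow by induction on $|t|$.
\end{proof}

Let $\ct s$ be the constant type over $s$. Given a type $\gamma$, set
\[
z*_k\gamma=(z,\dots,z,\gamma_{k+1},\dots,\gamma_n).
\]
This is a type over $z$ provided that $k=n$ or $\gamma_{k+1}\le_{k+1}z$.

For $u\sqsubset t$, define $\tp(t/u)=\alpha$ by letting $\alpha_k$ be the longest $s\sqsubseteq u$ with $s\le_k t$. Proposition \ref{orders} implies that $\alpha$ is a type over $u$ and that
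\begin{equation}\label{typemeet}
\alpha_k=\alpha_{k-1}\wedge_k t\quad\text{for all }0<k\le n.
\end{equation}
Set $T_\alpha=\{t\mid\alpha_0\sqsubset t\text{ and }\tp(t/\alpha_0)=\alpha\}$. This set contains the children of type $\alpha$ and is $\le_n$-upward closed.

A \emph{$\wedge$-embedding} is an injection $\pi\colon T\to T$ that fixes $\emptyset$ and preserves $\wedge_k$ for all $k\le n$. By \eqref{typemeet}, it sends $T_\alpha$ into $T_{\pi\alpha}$. It is \emph{over $u$} if it fixes every node that is not a proper extension of $u$. The following criterion generalizes one from \cite[\S2]{CM}.

\begin{proposition}\label{criterion}
Suppose that $\pi\colon T\to T$ fixes $\emptyset$. Then $\pi$ is a $\wedge$-embedding exactly when the following hold for all $u\in T$:
\begin{enumerate}
\item If $t$ is a child of $u$ of type $\alpha$, then $\pi(u)\sqsubset\pi(t)$ and $\tp(\pi(t)/\pi(u))=\pi\alpha$.
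\item The images of distinct children of $u$ have distinct directions at $\pi(u)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Necessity is clear. Conversely, (1) gives $\pi(t^{(k)})<_k\pi(t)$. So it is enough to show that if $t\ne t'$ and $t^{(k)}=(t')^{(k)}=s$, then $r=\pi(t)\wedge_k\pi(t')$ is $\pi(s)$. For $k=0$, this is (2), so $\pi$ preserves $\wedge_0$. In general, we can assume that $t\not\sqsubseteq t'$. Then $r\sqsubseteq\pi(t\wedge_0t')\sqsubseteq\pi(t^{(0)})$ and $r\le_k\pi(t)$, so $r\le_k\pi(s)$ by (1). The reverse inequality is immediate.
\end{proof}

\begin{remark}\label{recursion}
A map satisfying (1) on a set closed under initial segments preserves each $\le_k$, and hence sends types to types. We can therefore build $\wedge$-embeddings by recursion on length. In particular, there is a $\wedge$-embedding over $u$ whose range omits any given finite set of directions at $u$.
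\end{remark}

We will combine $\wedge$-embeddings in two ways.

\begin{proposition}\label{gluing}
Suppose that $(\sigma_i)_{i\in\N}$ is a sequence of $\wedge$-embeddings over $u$. Then there are $\wedge$-embeddings $\pi$ and $\tau_i$ over $u$ such that $\pi(t)=\sigma_i\tau_i(t)$ whenever $u\cat(i)\sqsubseteq t$.
\end{proposition}

\begin{proof}
Each $\sigma_i$ acts injectively on directions at $u$. So Remark \ref{recursion} allows us to choose the maps $\tau_i$ successively so that the nodes $\sigma_i\tau_i(u\cat(i))$ have distinct directions at $u$. Now apply Proposition \ref{criterion}.
\end{proof}

\begin{proposition}\label{fusion}
Suppose that $w\in T$ and, for each $u\sqsupseteq w$, $\mathcal P_u$ is a set of $\wedge$-embeddings with the following properties:
\begin{enumerate}
\item For every $\wedge$-embedding $\pi$ over $w$, there is a $\wedge$-embedding $\sigma$ over $u$ with $\pi\sigma\in\mathcal P_u$.
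\item If $\pi\in\mathcal P_u$ and $\rho$ is a $\wedge$-embedding fixing every initial segment of $u$, then $\pi\rho\in\mathcal P_u$.
\end{enumerate}
Then some $\wedge$-embedding over $w$ belongs to every $\mathcal P_u$.
\end{proposition}

\begin{proof}
List the extensions of $w$ as $(u_i)_{i\in\N}$ so that $u_i\sqsubseteq u_j$ implies $i\le j$. Choose $\sigma_i$ over $u_i$ with $\sigma_0\cdots\sigma_i\in\mathcal P_{u_i}$. As $\sigma_j$ fixes $u_i$ for $i\le j$, the sequence $(\sigma_i\cdots\sigma_j)_{j\ge i}$ is eventually constant at each node, and its limit $\rho_i$ is a $\wedge$-embedding over $w$. Since $\rho_0=\sigma_0\cdots\sigma_i\rho_{i+1}$ and $\rho_{i+1}$ fixes every initial segment of $u_i$, the map $\rho_0$ is as required.
\end{proof}

\section{Colorings of $\N^{<\N}$}\label{s:colorings}

By a \emph{coloring}, we mean a function with finitely many values. Our Ramsey theorem rests on the following pigeonhole principle.

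\begin{proposition}\label{pigeonhole}
Suppose that $\alpha$ is a type over $u$ and $c$ is a coloring of $T$. Then there is a $\wedge$-embedding $\pi$ over $u$ for which $c$ is constant on $\pi(T_\alpha)$.
\end{proposition}

\begin{proof}
Let $A_k(v)$ be the set of types $\beta$ over $v$ such that $\beta_l=v\iff l\le k$, and set $S_k(v)=\bigcup_{\beta\in A_k(v)}T_\beta$. Call $G\subseteq S_k(v)$ \emph{$(k,v)$-rich} if the following hold:
\begin{enumerate}
\item[(i)] $G$ meets $T_\gamma$ for all $\gamma\in A_k(v)$.
\item[(ii)] If $t\in G$, $t\le_n t'$, and $\gamma$ is a type over $t$ with $\gamma_k=t$ whose entries lie in $G\cup\{s\mid s\sqsubset v\}$, then there exists $t''\in G\cap T_\gamma$ with $t'\le_k t''$.
\end{enumerate}

\begin{lemma}
Suppose that $k\le n$, $v\in T$, and $\beta\in A_k(v)$. Then there is a $(k,v)$-rich set $G$ for which $c$ is constant on $G\cap T_\beta$.
\end{lemma}

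\begin{proof}
We use downward induction on $k$. If $k=n$, fix $v'>_nv$ and a color $i$ such that every $\le_n$-extension of $v'$ has a $\le_n$-extension of color $i$, and set $G=\{t\ge_nv'\mid c(t)=i\}$.

Suppose that $k<n$. List the $\le_{k+1}$-interval from $\beta_{k+1}$ to $v$ as $a_0<_{k+1}\dots<_{k+1}a_N$, noting that $N\ge1$. Let $\ell(t)$ be the largest $j$ with $a_j\le_{k+1}t$, or $-1$ if there is none. Then $\ell(s)=\ell(t)$ whenever $v\sqsubset s\le_{k+1}t$. Define
\begin{align*}
C_j&=\{t>_kv\mid\ell(t)\ge j\},\\
V&=\{w>_kv\mid w^{(l)}=a_0\text{ for all }k<l\le n\}.
\end{align*}
Every $t\in C_0$ has a $\le_k$-extension in $V$, namely a child of type $t*_k\ct{a_0}$.

For each $w\in V$, apply the induction hypothesis to the type $w*_{k+1}\beta\in A_{k+1}(w)$ to obtain a $(k+1,w)$-rich set $G_w$ and a color $d(w)$. If $t\in G_w$ and $l>k+1$, then $\tp(t/w)_l\sqsubseteq a_0$, so $\tp(t/w)_l=\tp(t/v)_l$. It follows that $c$ has constant value $d(w)$ on $G_w\cap T_\beta$.

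For each color $i$, set $B^i_{-1}=\{w\in V\mid d(w)=i\}$. For $0\le j\le N$, let $B^i_j$ be the set of $t\in C_j$ such that every $\le_k$-extension of $t$ in $C_j$ has a $\le_k$-extension in $B^i_{j-1}$. We claim that every $t\in C_j$ has a $\le_k$-extension in $\bigcup_iB^i_j$. Otherwise, by treating the colors one at a time, we find a $\le_k$-extension of $t$ in $C_j$ with no $\le_k$-extension in $\bigcup_iB^i_{j-1}$. This contradicts the claim for $j-1$, or the above property of $V$ if $j=0$.

We can therefore fix $i$ with $B^i_N\ne\emptyset$. Write $B_j$ for $B^i_j$. For $j\ge0$, the set $B_j$ is $\le_k$-upward closed within $C_j$, and each of its elements has a $\le_k$-extension in $B_{j-1}$. Call $t>_kv$ \emph{safe} if $\ell(t)=-1$ or $t\in B_{\ell(t)}$, and set
\[
G=\{t\mid t\text{ is safe and }\ell(t)\notin\{0,N\}\}\cup\bigcup_{w\in B_{-1}\cap B_0}G_w.
\]
The nodes in the latter union are safe and satisfy $\ell=0$, so $G\subseteq S_k(v)$. As $\ell=0$ on $T_\beta$, the coloring $c$ has constant value $i$ on $G\cap T_\beta$.

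We verify (i) and (ii) together. For (i), set $t=v$ and fix $t'\in B_N$. For (ii), replace $t'$ with a child of constant type. In both situations, $t'$ is safe, $t<_{k+1}t'$, and we seek $t''\in G\cap T_\gamma$ with $t'\le_kt''$. Set $r=\gamma_{k+1}$. Either $r\in G$, in which case $\ell(r)=\ell(t')$, or $r\sqsubset v$, in which case $r<_{k+1}v$ by Proposition \ref{orders} and $\ell(r)\le\ell(t')$.

Suppose first that $\ell(r)\ne0$. If $r\in G$ or $\ell(r)=-1$, set $z=t'$. Otherwise $r=a_j$ for some $0<j<N$, and we let $z$ be a $\le_k$-extension of $t'$ in $B_j$. Any child $t''$ of type $z*_k\gamma$ lies in $T_\gamma$, satisfies $\ell(t'')=\ell(r)$, and is safe. Hence it lies in $G$.

Suppose next that $r=a_0$. Fix a $\le_k$-extension $w\in B_{-1}\cap B_0$ of $t'$. Condition (i) for $G_w$ yields $t''\in G_w$ with $\tp(t''/w)=w*_{k+1}\gamma$. As $t<_kw$ and $w^{(k+1)}=r$, it follows that $t''\in T_\gamma$.

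The remaining case is that $r\in G_w$ for some $w\in B_{-1}\cap B_0$. For $l>k$, we have $\gamma_l\le_{k+1}r$. If $\gamma_l\in G$, then $\ell(\gamma_l)=0$, and since $w$ is the only element of $V$ that is $\le_{k+1}r$, it follows that $\gamma_l\in G_w$. Let $r'$ be a child of type $t'*_k\ct r$, so that $r\le_nr'$. Condition (ii) for $G_w$ yields $t''\in G_w$ with $r'\le_{k+1}t''$ and $\tp(t''/r)=r*_k\gamma$. Then $t'\le_kt''$. Moreover, every $\le_{k+1}$-predecessor of $t''$ that is an initial segment of $t$ is an initial segment of $(r')^{(k+1)}=r$, so $t''\in T_\gamma$.
\end{proof}

If $w$ is a child of $u$ of constant type and $\gamma$ is a type over $u$, then $w*_0\gamma\in A_0(w)$ and $T_\gamma\cap S_0(w)=T_{w*_0\gamma}$. As there are infinitely many such $w$, the lemma yields distinct such children $w_i$ and $(0,w_i)$-rich sets $G_i$ for which $c$ is constant on $T_\alpha\cap\bigcup_{i\in\N}G_i$.

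We now recursively construct a $\wedge$-embedding $\pi$ over $u$ sending the extensions of $u\cat(i)$ into $G_i$. Use (i) to choose $\pi(u\cat(i))$. If $t\sqsupseteq u\cat(i)$ and $t\cat(j)$ has type $\gamma$, choose $\pi(t\cat(j))$ by applying (ii) to $\pi(t)$, its $j$th child of constant type, and $\pi\gamma$. Proposition \ref{criterion} applies, and $\pi(T_\alpha)\subseteq T_\alpha\cap\bigcup_iG_i$.
\end{proof}

An \emph{$r$-chain} is an $r$-tuple of pairwise $\sqsubseteq$-comparable nodes. Its \emph{span} is the closure of its entries and $\emptyset$ under all of the operations $\wedge_k$. Two $r$-chains are \emph{similar} if one is sent to the other by a bijection of their spans preserving these operations. Every $\wedge$-embedding sends each $r$-chain to a similar one.

\begin{theorem}\label{ramsey}
Suppose that $r\in\N$. Then there are only finitely many similarity classes of $r$-chains. For every coloring $c$ of the $r$-chains, there is a $\wedge$-embedding $\pi$ such that $c\pi$ is constant on each class.
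\end{theorem}

\begin{proof}
In a tree, closing a finite set under meets at most doubles its size, and a meet-closed set remains so when predecessors of its elements are added. Thus the span is obtained by closing under $\wedge_1,\dots,\wedge_n$ once each, in this order. It therefore has at most $2^n(r+1)$ elements, which proves the first claim.

For the second, we can treat one class at a time. Since a chain is determined by its class and its span, we can assume that the class $\mathcal C$ consists of increasing enumerations $(t_0,\dots,t_j)$ of spans. We use induction on $j$, the case $j=0$ being trivial. Propositions \ref{fusion} and \ref{pigeonhole} yield a $\wedge$-embedding $\pi$ for which $c\pi(t_0,\dots,t_j)$ depends only on $(t_0,\dots,t_{j-1})$ and $\tp(t_j/t_{j-1})$. By \eqref{typemeet}, the entries of this type occur among $t_0,\dots,t_{j-1}$, in positions determined by $\mathcal C$. So on $\mathcal C$, the coloring $c\pi$ depends only on $(t_0,\dots,t_{j-1})$. These truncations are pairwise similar enumerations of spans, so the induction hypothesis completes the proof.
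\end{proof}

\section{A compactification of $<_n$}\label{s:compactification}

Let $T_*$ be the Stone space of the countable algebra of subsets of $T$ generated by the singletons and the \emph{cones} $\{t\mid s\le_kt\}$. We identify nodes with principal ultrafilters. For $p\in T_*$, set
\[
p_k=\{s\in T\mid\{t\mid s\le_kt\}\in p\}.
\]
This set contains $\emptyset$, and is linearly ordered and downward closed under $\le_k$. The point $p$ is determined by $p_0,\dots,p_n$ and whether $p\in T$. Its \emph{trunk} is $\bigcup p_0\in\N^{\le\N}$.

The preimage of a cone under a $\wedge$-embedding $\pi$ is upward closed and closed under the relevant meet, so it is empty or a cone. Hence $\pi$ extends uniquely to a continuous self-map of $T_*$, which we also call $\pi$. It sends $T_*\setminus T$ into itself, and $\pi(p)_k$ is the $\le_k$-downward closure of $\pi(p_k)$.

Set $D=\{(s,t)\mid s<_nt\}$, and let $D_*$ be its closure in $T_*\times T_*$. The $\wedge$-embeddings act on $D_*$ coordinatewise. The \emph{trunk} of $(q,p)\in D_*$ is that of $p$. The \emph{cells over $u$} are the sets
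\[
D\cap(T_\alpha\times T_\alpha)\quad\text{and}\quad\{s\}\times T_\alpha,
\]
where $\alpha$ is a type over $u$ and $s\le_n\alpha_n$. They form a finite partition of $\{(s,t)\in D\mid u\sqsubset t\}$. For such a cell $C$, set $C^i=\{(s,t)\in C\mid t(|u|)=i\}$. As each $T_\alpha$ belongs to our algebra, the sets $\cl C$ and $\cl{C^i}$ are clopen in $D_*$. Every point whose trunk extends $u\cat(i)$ lies in $\cl{C^i}$ for a unique cell $C$ over $u$.

\begin{proposition}\label{points}
If $(q,p)\in D_*$, then $q\in p_n$ or $q=p\notin T$. If $C$ is a cell over $u$, then $\cl C\setminus\bigcup_i\cl{C^i}$ consists of a single point $a(C)$, whose trunk is $u$.
\end{proposition}

\begin{proof}
Fix $(s_i,t_i)\in D$ converging to $(q,p)$. If $q\in T$, then $q\in p_n$. Otherwise, for each $r\in T$, only finitely many $i$ satisfy $s_i\sqsubseteq r$. For all other $i$, we have $t_i\ne r$ and $r\le_ks_i\iff r\le_kt_i$, so $q=p$.

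Infinitely many of the sets $C^i$ are non-empty, so compactness yields $(q,p)\in\cl C\setminus\bigcup_i\cl{C^i}$. Let $\alpha$ be the type defining $C$. As $p\in\cl{T_\alpha}$ and $p_0$ contains no proper extension of $u$, it follows that $p\notin T$ and $p_k=\{r\mid r\le_k\alpha_k\}$ for all $k$. If $C=\{s\}\times T_\alpha$, then $q=s$. Otherwise $q\notin p_n$, so $q=p$.
\end{proof}

\begin{remark}\label{apex}
By compactness, each neighborhood of $a(C)$ contains all but finitely many $C^i$. A $\wedge$-embedding $\pi$ sends $C$ into a cell $\tilde C$ over $\pi(u)$ and $C^i$ into $\tilde C^{\iota(i)}$, where $\iota$ is an injection depending only on $\pi$ and $u$. Hence $\pi(a(C))=a(\tilde C)$. If $\pi$ fixes every initial segment of $u$, then $\tilde C=C$.
\end{remark}

\begin{proposition}\label{cells}
Suppose that $C$ is a cell over $u$ and $c$ is a coloring of $D$. Then there is a $\wedge$-embedding $\pi$ over $u$ for which $c$ is constant on $\pi(C)$.
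\end{proposition}

\begin{proof}
For $C=\{s\}\times T_\alpha$, this is Proposition \ref{pigeonhole}. For the other cells, apply Proposition \ref{fusion}, along with Proposition \ref{pigeonhole} for the types $\ct s$ with $s\sqsupseteq u$, to arrange that the color of $(s,t)\in C$ depends only on $s$. Then apply Proposition \ref{pigeonhole} to $\alpha$.
\end{proof}

For the remainder of this section, $H$ is a compact metric space of diameter at most one.

\begin{proposition}\label{extension}
Suppose that $h\colon D\to H$. Then there is a $\wedge$-embedding $\pi$ for which $h\pi$ extends continuously to $D_*$.
\end{proposition}

\begin{proof}
Let $\mathcal P_u$ consist of the $\wedge$-embeddings $\pi$ such that, for every cell $C$ over $u$,
\[
\operatorname{diam}h\pi(C)\le2^{-|u|}\quad\text{and}\quad\lim_{j\to\infty}\operatorname{diam}h\pi\Bigl(\bigcup_{i\ge j}C^i\Bigr)=0.
\]
Given any $\pi$, Proposition \ref{cells} yields $\wedge$-embeddings $\sigma_i$ over $u$ such that $\sigma_{i+1}(C)\subseteq\sigma_i(C)$ and $\operatorname{diam}h\pi\sigma_i(C)\le2^{-|u|-i}$ for every cell $C$ over $u$. Proposition \ref{gluing} then yields $\sigma$ over $u$ with $\sigma(C^i)\subseteq\sigma_i(C)$ for all $C$ and $i$, so that $\pi\sigma\in\mathcal P_u$. By Remark \ref{apex} and Proposition \ref{fusion}, some $\pi$ belongs to every $\mathcal P_u$.

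It remains to see that $h\pi$ has oscillation zero at each $z\in D_*\setminus D$. If the trunk of $z$ is infinite, then $z$ has neighborhoods of the form $\cl C$, with $C$ a cell over an arbitrarily long node. If the trunk is $u\in T$, then $z=a(C)$ for a cell $C$ over $u$, and we use the neighborhoods $\cl C\setminus\bigcup_{i<j}\cl{C^i}$.
\end{proof}

A family $\mathcal H$ of continuous functions from $D_*$ to $H$ is \emph{separated at $u$} if
\[
g(\cl{B^i})\cap h(\cl{C^j})\subseteq\{g(a(B))\}\cap\{h(a(C))\}
\]
for all $g,h\in\mathcal H$, all cells $B$ and $C$ over $u$, and all $i\ne j$. It is \emph{separated} if this holds for all $u$. In that case, Remark \ref{apex} shows that $\mathcal H\pi=\{h\pi\mid h\in\mathcal H\}$ is separated for every $\wedge$-embedding $\pi$.

\begin{proposition}\label{separation}
Suppose that $\mathcal H$ is a finite family of continuous functions from $D_*$ to $H$. Then there is a $\wedge$-embedding $\pi$ for which $\mathcal H\pi$ is separated.
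\end{proposition}

\begin{proof}
We first adapt the classical argument that non-principal ultrafilters on $\N$ lack the Baire property.

\begin{lemma}
Suppose that $g,h\colon D_*\to H$ are continuous and $B$ and $C$ are cells over $u$. Then there are $\wedge$-embeddings $\sigma$ and $\tau$ over $u$ such that $g\sigma(\cl B)\cap h\tau(\cl C)\subseteq\{g(a(B))\}$.
\end{lemma}

\begin{proof}
Set $y=g(a(B))$. To each $S\subseteq\N$, associate the closed set
\[
R_S=\{y\}\cup\bigcup_{j\in S}\{x\in H\mid2^{-j-1}\le d(x,y)\le2^{-j}\}.
\]
Precomposing $g$ with a $\wedge$-embedding over $u$ does not change $y$. So by Proposition \ref{cells}, we can assume that $g(B)\subseteq R_E$, where $E$ is the set of even numbers or the set of odd numbers.

Let $\mathcal F$ be the family of $S\subseteq E$ for which some $\wedge$-embedding $\sigma$ over $u$ satisfies $g\sigma(B)\subseteq R_S$. It is analytic, as the $\wedge$-embeddings over $u$ form a closed subset of $T^T$, and it is clearly upward closed. It is also closed under removing finite sets. Indeed, each neighborhood of $y$ contains $g\sigma(B^i)$ for all but finitely many $i$, and Remark \ref{recursion} lets us omit the exceptional directions. By the topological zero-one law \cite[Theorem 8.47]{Kechris}, $\mathcal F$ is meager or comeager. Proposition \ref{cells} shows that it contains $S$ or $E\setminus S$ for every $S\subseteq E$, so it is comeager. Hence there exists $S$ for which it contains both.

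The sets $R_S\setminus\{y\}$ and $R_{E\setminus S}\setminus\{y\}$ are disjoint and closed in $H\setminus\{y\}$, so they have disjoint open neighborhoods. Proposition \ref{cells} yields $\tau$ over $u$ for which $h\tau(C)$, and therefore $h\tau(\cl C)$, misses one of these neighborhoods. Let $\sigma$ witness that the corresponding set, $S$ or $E\setminus S$, is in $\mathcal F$.
\end{proof}

The conclusion of the lemma persists when $\sigma$ and $\tau$ are precomposed with $\wedge$-embeddings over $u$. So finitely many applications, in both orders, yield $\sigma_0$ and $\tau_0$ over $u$ such that
\[
g\sigma_0(\cl B)\cap h\tau_0(\cl C)\subseteq\{g(a(B))\}\cap\{h(a(C))\}
\]
for all $g,h\in\mathcal H$ and all cells $B$ and $C$ over $u$. Recursively obtain $\sigma_i$ and $\tau_i$ from $\mathcal H\tau_0\cdots\tau_{i-1}$ in the same way, and apply Proposition \ref{gluing} to the maps $\tau_0\cdots\tau_{i-1}\sigma_i$ to obtain $\sigma$. If $i<j$, then
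\[
\sigma(B^i)\subseteq\tau_0\cdots\tau_{i-1}\sigma_i(B)\quad\text{and}\quad\sigma(C^j)\subseteq\tau_0\cdots\tau_{i-1}\tau_i(C),
\]
so $\mathcal H\sigma$ is separated at $u$. The same argument applies to each family $\mathcal H\pi$, so Remark \ref{apex} and Proposition \ref{fusion} complete the proof.
\end{proof}

\section{A stratification of $\NN$}\label{s:strata}

Let $\K=\NN\cup\{t\cat(\infty)\mid t\in T\}$, with the coarsest topology making the sets $\{x\mid t\sqsubseteq x\}$, for $t\in T$, clopen. By \cite[\S\S1--2]{CM}, this space is homeomorphic to $2^\N$, and every $\wedge$-embedding induces a continuous injection of it into itself, given by $\pi(b)=\bigcup_i\pi(b\upharpoonright i)$ and $\pi(t\cat(\infty))=\pi(t)\cat(\infty)$.

For $b\in\NN$, let $b_0$ be the set of finite initial segments of $b$. If $k<n$ and $b_k$ is infinite, set
\[
b_{k+1}=\{s\in b_k\mid s\le_{k+1}t\text{ for all }t\in b_k\text{ extending }s\}.
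\]
By induction and Proposition \ref{orders}, each $b_k$ is linearly ordered and downward closed under $\le_k$, and $s\in b_{k+1}$ as soon as $s\le_{k+1}t$ for infinitely many $t\in b_k$. The \emph{height} of $b$ is the largest $k\le n$ for which $b_k$ is defined and infinite. The \emph{base} of $b$ is then the longest element of $b_{k+1}$ if $k<n$, and $\emptyset$ if $k=n$.

Whenever $k<n$ or $(k,s)=(n,\emptyset)$, the \emph{stratum} $X_{k,s}$ is the set of sequences of height $k$ and base $s$. Set $V_{k,s}=\{t\ne\emptyset\mid t^{(k+1)}=s\}$, with the convention that $t^{(n+1)}=\emptyset$.

\begin{proposition}\label{branches}
Suppose that $b\in\NN$.
\begin{enumerate}
\item If $S\subseteq b_0$ is infinite and linearly ordered by $\le_k$, then $b$ has height at least $k$ and $b_k$ is the $\le_k$-downward closure of $S$.
\item There is such a set $S\subseteq V_{k,s}$ if and only if $b\in X_{k,s}$.
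\item If $b\in X_{k,s}$ and $\pi$ is a $\wedge$-embedding, then $\pi(b)\in X_{k,\pi(s)}$, and $\pi(b)_j$ is the $\le_j$-downward closure of $\pi(b_j)$ for all $j\le k$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1), induction on $j\le k$ shows that $S\subseteq b_j$, since each element of $S$ is $\le_j$-below infinitely many others. This also gives (2) and (3) when $k=n$, so suppose that $k<n$.

If $S\subseteq V_{k,s}$ is as in (1), then $s\in b_{k+1}$. Each element of $b_{k+1}$ is $\le_{k+1}$-below two distinct elements of $S$, and hence below $s$, so $b\in X_{k,s}$. Conversely, if $b\in X_{k,s}$, then each $t\in b_k$ properly extending $s$ has a $\le_{k+1}$-predecessor in $V_{k,s}\cap b_k$. None of these predecessors is in $b_{k+1}$, so each arises from finitely many $t$, and $V_{k,s}\cap b_k$ is infinite.

For (3), the claim about $\pi(b)_j$ follows from (1). The nodes $\pi(t)$, for $t\in V_{k,s}\cap b_k$, have pairwise $\wedge_{k+1}$-meet $\pi(s)$. So their $\le_{k+1}$-predecessors in $V_{k,\pi(s)}$ are distinct elements of $\pi(b)_k$, and (2) applies.
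\end{proof}

The map $b\mapsto b_k\cap V_{k,s}$ therefore identifies $X_{k,s}$ with the space of infinite branches through the forest $(V_{k,s},\le_k)$. We give $X_{k,s}$ the resulting Polish topology, which refines the usual one. The sets
\[
[t]_{k,s}=\{b\in X_{k,s}\mid t\in b_k\}
\]
are open, and those with $t\in b_k$ form a decreasing neighborhood basis at $b$. If $k=n$ or $s\le_{k+1}t$, then $[t]_{k,s}\ne\emptyset$, as one sees by repeatedly passing from $t$ to a child of type $t*_k\ct s$. Call $M\subseteq\NN$ \emph{large} if it is comeager in every stratum.

\begin{proposition}\label{category}
Suppose that $M\subseteq\NN$ is large. Then there is a $\wedge$-embedding $\pi$ with $\pi(\NN)\subseteq M$.
\end{proposition}

\begin{proof}
Fix decreasing sequences $(U_{k,s,j})_{j\in\N}$ of dense open subsets of $X_{k,s}$ whose intersections lie in $M$. We define $\pi$ recursively. Suppose that $t=u\cat(i)$ has type $\gamma$, and set $\alpha=\pi\gamma$ and $\alpha_{n+1}=\emptyset$. Let $v_{-1}$ be the $i$th child of $\pi(u)$ of type $\alpha$. For $k=0,\dots,n$, we choose $v_k\ge_kv_{k-1}$ such that
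\[
v_k^{(l)}=\alpha_l\text{ for all }l>k\quad\text{and}\quad[v_k]_{k,\alpha_{k+1}}\subseteq U_{k,\alpha_{k+1},|t|}.
\]
To do so, note that the non-empty open set $[v_{k-1}]_{k,\alpha_{k+1}}$ contains some $b\in U_{k,\alpha_{k+1},|t|}$, and let $v_k$ be a child of type $z*_k\alpha$ for a sufficiently long $z\in b_k$.

Set $\pi(t)=v_n$. For each $k$, we have $\pi(u)\sqsubset v_{k-1}\le_kv_n$ and $v_{k-1}^{(k)}=\alpha_k$, so $\pi(t)\in T_\alpha$. Thus $\pi$ is a $\wedge$-embedding by Proposition \ref{criterion}. If $b\in X_{k,s}$, then $\pi(b)\in[\pi(t)]_{k,\pi(s)}\subseteq U_{k,\pi(s),|t|}$ for each of the infinitely many $t\in b_k\cap V_{k,s}$, so $\pi(b)\in M$.
\end{proof}

Let $N_k$ be the set of sequences of height at least $k$, and set $P=N_n=X_{n,\emptyset}$. Proposition \ref{branches} ensures that $\pi^{-1}(P)=P$ for every $\wedge$-embedding $\pi$. We compute the Borel class of $P$ by Baire category in finer topologies, an idea used by M\'atrai \cite{Matrai}.

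\begin{proposition}\label{complexity}
As a subset of $\K$, the set $P$ is $\Pii{n+2}$ but not $\Sig{n+2}$.
\end{proposition}

\begin{proof}
The set $N_0$ is $G_\delta$, and the condition $s\in b_0$ is clopen. By induction on $k<n$, the condition $s\in b_{k+1}$ is $\Pii{k+1}$ on $N_k$, so $N_{k+1}$ is $\Pii{k+3}$. If $n=0$, then $P=\NN$ is not $\sigma$-compact, so we can assume that $n>0$.

\begin{lemma}
Suppose that $k<n$ and $A\subseteq\K$ is $\Sig{k+1}$. Then there are a large set $M$ and a $\le_k$-upward closed set $W\subseteq T$ such that $b\in A\iff b_k\cap W\ne\emptyset$ for all $b\in M\cap N_k$.
\end{lemma}

\begin{proof}
Replacing $W$ with its upward closure does not affect the equivalence. The case $k=0$ is clear, and the conclusion is preserved by countable unions. So for the step from $k$ to $k+1$, we can assume that $A$ is $\Pii{k+1}$. Fix $M$ and $W$ for its complement at level $k$, and let $W'$ be the set of nodes with no $\le_{k+1}$-extension in $W$.

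If $t\le_{k+1}r\in W$, then any child of type $r*_k\ct t$ is a $\le_n$-extension of $t$ in $W$. Thus every node has a $\le_n$-extension in $W\cup W'$. It follows that, for $j>k$, the set of $b\in X_{j,s}$ for which $b_j$ meets $W\cup W'$ is dense and open. By shrinking $M$, we can therefore assume that $b_{k+1}$ meets $W\cup W'$ for all $b\in M\cap N_{k+1}$. If it meets $W$, then $b\notin A$. If it meets $W'$, then all sufficiently long elements of $b_k$ lie outside $W$, so $b_k\cap W=\emptyset$ and $b\in A$. Hence $W'$ is as required.
\end{proof}

Suppose that $P$ is $\Sig{n+2}$. Then some $\Pii{n+1}$ set $A\subseteq P$ is comeager in some $[s]_{n,\emptyset}$. As $A$ misses $X_{n-1,s}$, there is a $\Pii n$ set $B$, disjoint from $A$, that is comeager in $[t]_{n-1,s}$ for some $t\ge_ns$. Apply the lemma to the complement of $B$, with $k=n-1$. No $t'\ge_nt$ lies in $W$, since otherwise $B$ would be meager in the non-empty open set $[t']_{n-1,s}\subseteq[t]_{n-1,s}$. Hence $b_{n-1}\cap W=\emptyset$ for all $b\in[t]_{n,\emptyset}$. So the disjoint sets $A$ and $B$ are both comeager in $[t]_{n,\emptyset}$, which is impossible.
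\end{proof}

\section{Borel functions on $\K$}\label{s:canonical}

In this section, we show that $\wedge$-embeddings reduce the Borel functions from $\K$ to analytic metric spaces to finitely many forms.

Set $Z=\{-1,0,\dots,n\}\times D_*$, with $\wedge$-embeddings acting on the second factor. Define $e\colon\K\to Z$ by
\[
e(s\cat(\infty))=(-1,a(\{s\}\times T_{\ct s}))\quad\text{and}\quad e(b)=(k,s,p)\text{ for }b\in X_{k,s},
\]
where $p\in T_*\setminus T$ satisfies $p_j=b_j$ for $j\le k$ and $p_j=\{r\mid r\le_js\}$ for $j>k$. This pair $(s,p)$ exists in $D_*$, as it is the limit of the pairs $(s,t')$, where $t$ runs through the extensions of $s$ in $b_k$ and $t'$ is a child of type $t*_k\ct s$. By Remark \ref{apex} and Proposition \ref{branches}, $e\pi=\pi e$ for every $\wedge$-embedding $\pi$. From now on, $H$ is the Hilbert cube.

\begin{proposition}\label{factorization}
Suppose that $\phi\colon\K\to H$ is Borel. Then there are a $\wedge$-embedding $\pi$ and a continuous function $h\colon Z\to H$ with $\phi\pi=he$.
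\end{proposition}

\begin{proof}
Fix a large set $M$ such that $\phi$ is continuous on $M\cap X_{k,s}$, in the topology of $X_{k,s}$, for every stratum. Define $g\colon\{-1,\dots,n\}\times D\to H$ as follows. Set $g(-1,s,t)=\phi(s\cat(\infty))$. If $X_{k,s}$ is defined, set $g(k,s,t)=\phi(b)$ for some $b\in M\cap[t]_{k,s}$. The remaining values are arbitrary.

If $b\in X_{k,s}$ and $(k_i,s_i,t_i)\to e(b)$, then eventually $k_i=k$ and $s_i=s$, and each $r\in b_k$ is eventually $\le_kt_i$. It follows that $g(z_i)\to\phi(x)$ whenever $x\in M$ and $z_i\to e(x)$. The same clearly holds for $x\in\K\setminus\NN$.

By Proposition \ref{category}, followed by Proposition \ref{extension} for functions into $H^{n+2}$, there is a $\wedge$-embedding $\pi$ such that $\pi(\NN)\subseteq M$ and $g\pi$ has a continuous extension $h\colon Z\to H$. Given $x\in\K$, fix points $z_i$ in the domain of $g$ converging to $e(x)$. Then $\pi(z_i)\to e(\pi(x))$, so $h(e(x))=\lim_ig(\pi(z_i))=\phi(\pi(x))$.
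\end{proof}

We next extend Theorem \ref{ramsey} to infinite sequences. Let $L_r$ be the set of pairs $(x,\bar t)$, where $x\in\N^{\le\N}$ and $\bar t$ is an $r$-tuple of finite initial segments of $x$. Call a coloring $\chi$ of $L_r$ \emph{measurable} if each set $\{b\in\NN\mid(b,\bar t)\in L_r\text{ and }\chi(b,\bar t)=i\}$ has the Baire property in every stratum.

\begin{proposition}\label{marked}
Suppose that $r\in\N$ and $I$ is finite. Then there is a finite set $\mathcal C$ such that, for every measurable $\chi\colon L_r\to I$, there is a $\wedge$-embedding $\pi$ with $\chi\pi\in\mathcal C$.
\end{proposition}

\begin{proof}
Fix a large set $M$ such that each of the countably many functions $b\mapsto\chi(b,\bar t)$ is locally constant, where defined, on each $M\cap X_{k,s}$. Define colorings $\chi_{-1},\dots,\chi_n$ of the $(r+2)$-chains by setting $\chi_{-1}(\bar t,s,t)=\chi(t,\bar t)$ and $\chi_k(\bar t,s,t)=\chi(b,\bar t)$ for some $b\in M\cap[t]_{k,s}$. Where these prescriptions do not apply, use arbitrary values in $I$. Proposition \ref{category} and Theorem \ref{ramsey} yield a $\wedge$-embedding $\pi$ such that $\pi(\NN)\subseteq M$ and each $\chi_k\pi$ is constant on similarity classes. There are only finitely many sequences of $I$-valued colorings with the latter property, so it is enough to see that $(\chi_k\pi)_{-1\le k\le n}$ determines $\chi\pi$.

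If $t\in T$, then $\chi\pi(t,\bar t)=\chi_{-1}\pi(\bar t,\emptyset,t)$. If $b\in X_{k,s}$, then $\pi(b)\in M\cap X_{k,\pi(s)}$, so $\chi\pi(b,\bar t)=\chi_k\pi(\bar t,s,t)$ for all sufficiently long $t\in b_k$.
\end{proof}

Given $h\colon Z\to H$ and $Y\subseteq H$, the \emph{pattern} of $(h,Y)$ is the pair consisting of the equivalence relation $\{(z,z')\mid h(z)=h(z')\}$ and the set $h^{-1}(Y)$.

\begin{proposition}\label{patterns}
There is a finite set $\mathcal E$ such that, whenever $h\colon Z\to H$ is continuous and $Y\subseteq H$ is analytic, there is a $\wedge$-embedding $\pi$ for which the pattern of $(h\pi,Y)$ is in $\mathcal E$.
\end{proposition}

\begin{proof}
The \emph{shape} of $z=(k,q,p)\in Z$ records $k$, whether $q\in T$, whether $p\in T$, and which of the sets $p_j$ are finite. There are finitely many shapes. The \emph{marks} of $z$ form the $(n+2)$-tuple listing $q$ if $q\in T$ and the longest element of each finite $p_j$, with $\emptyset$ in the remaining places. They are initial segments of the trunk of $p$, which we also call the trunk of $z$. By Propositions \ref{points} and \ref{branches}(1), a point of $Z$ is determined by its shape, marks, and trunk. If its trunk is finite, then its shape and marks suffice. Every $\wedge$-embedding preserves shapes and commutes with taking marks and trunks.

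By Proposition \ref{separation}, we can assume that the family of functions $h(k,\cdot)$ is separated. Color $(x,\bar t,\bar t')\in L_{2n+4}$, where $\bar t,\bar t'\in T^{n+2}$, by the following data:
\begin{enumerate}
\item The set of shapes of points $z$ with trunk $x$ and marks $\bar t$ for which $h(z)\in Y$.
\item The set of pairs of shapes of points $z$ and $z'$ with marks $\bar t$ and $\bar t'$ for which $h(z)=h(z')$, the trunks are comparable, and the longer trunk is $x$.
\end{enumerate}
Shapes, marks, and trunks are Borel functions on $Z$. So for fixed $\bar t$ and $\bar t'$, the set of $x\in\NN$ at which a given shape or pair of shapes is recorded is analytic, and thus has the Baire property in every stratum. Hence this coloring $\chi$ is measurable, and Proposition \ref{marked} yields $\pi$ for which $\chi\pi$ lies in a fixed finite set.

It remains to see that $\chi\pi$ determines the pattern $(E,A)$ of $(h\pi,Y)$. By the first paragraph, it determines $A$, as well as whether $z\mathrel Ez'$ when the trunks of $z$ and $z'$ are comparable. Otherwise, these trunks extend $u\cat(i)$ and $u\cat(j)$ for some $u$ and $i\ne j$. Then $z\in\{k\}\times\cl{B^i}$ and $z'\in\{k'\}\times\cl{C^j}$ for unique cells $B$ and $C$ over $u$. As the family of functions $h\pi(k,\cdot)$ is separated,
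\[
z\mathrel Ez'\iff z\mathrel E(k,a(B))\mathrel E(k',a(C))\mathrel Ez'.
\]
The two middle points have trunk $u$, so all three relations on the right have already been determined.
\end{proof}

\begin{theorem}\label{canonical}
There is a finite set $\mathcal B_n$ of Borel functions from $\K$ to analytic metric spaces with the following property. If $Y$ is an analytic metric space and $\phi\colon\K\to Y$ is Borel, then there are $\phi_0\in\mathcal B_n$, a $\wedge$-embedding $\pi$, and a homeomorphism $\theta\colon\cl{\phi_0(\K)}\to\cl{\phi\pi(\K)}$ such that $\theta\phi_0=\phi\pi$.
\end{theorem}

\begin{proof}
Say that a Borel function $\phi_0\colon\K\to Y_0$ \emph{realizes} $(E,A)$ if $Y_0\subseteq H$ is analytic and $\phi_0=h_0e$ for some continuous $h_0\colon Z\to H$ such that $(h_0,Y_0)$ has pattern $(E,A)$. Form $\mathcal B_n$ by choosing one such function for each element of $\mathcal E$ that is realized.

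Given $\phi$, we can assume that $Y\subseteq H$. Since $e$ commutes with $\wedge$-embeddings, Propositions \ref{factorization} and \ref{patterns} yield $\pi$ such that $\phi\pi$ realizes some $(E,A)\in\mathcal E$, say via $h$. Let $\phi_0\colon\K\to Y_0$ be the corresponding element of $\mathcal B_n$, with witness $h_0$.

Set $F=\cl{e(\K)}$. As $F$ is compact, the closures of $\phi_0(\K)$ and $\phi\pi(\K)$ in $H$ are $h_0(F)$ and $h(F)$, and both are quotients of $F$ by $E$. So $h_0(z)\mapsto h(z)$ is a homeomorphism between them. It sends $h_0(F)\cap Y_0=h_0(F\cap A)$ onto $h(F\cap A)=h(F)\cap Y$, and its restriction to this set is the required map $\theta$.
\end{proof}

\section{Borel functions that are not Baire class $m$}\label{s:bases}

We use the following theorem of Louveau and Saint Raymond \cite[p.~433]{LSR}, in the form recorded in \cite[\S1]{Lecomte}. For $j=2$, it is the Kechris--Louveau--Woodin strengthening of Hurewicz's theorem \cite[Theorem 21.22]{Kechris}.

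\begin{theorem}[Louveau--Saint Raymond]\label{LSR}
Suppose that $j\ge2$ and $Q\subseteq2^\N$ is $\Pii j$ but not $\Sig j$, with $Q$ the complement of a countable dense set if $j=2$. Suppose also that $A$ and $B$ are disjoint analytic subsets of a Polish space $X$, and that no $\Sig j$ set contains $A$ and misses $B$. Then there is a continuous injection $\psi\colon2^\N\to X$ with $\psi(Q)\subseteq A$ and $\psi(2^\N\setminus Q)\subseteq B$.
\end{theorem}

\begin{proof}[Proof of Theorems \ref{intro:Baire} and \ref{intro:general}]
It is enough to prove the latter. Set $n=m-1$. By shrinking codomains, we can assume that each function in $\mathcal B_n$ has dense image. We will show that those members of $\mathcal B_n$ that belong to the class in question form a basis for it.

Suppose that $\phi\colon X\to Y$ is in the class, and fix $S\subseteq Y$ in $\Gamma$ for which $\phi^{-1}(S)$ is not $\Sig{n+2}$. Then $\phi^{-1}(S)$ and $X\setminus\phi^{-1}(S)$ are analytic subsets of the completion of $X$, and no $\Sig{n+2}$ set separates the first from the second. By Proposition \ref{complexity} and Theorem \ref{LSR}, there is a continuous injection $\psi\colon\K\to X$ with $(\phi\psi)^{-1}(S)=P$.

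Apply Theorem \ref{canonical} to $\phi\psi$ to obtain $\phi_0$, $\pi$, and $\theta$. As $\K$ is compact and the image of $\theta$ is closed in $\cl{\phi(X)}$, the pair $(\psi\pi,\theta)$ is a closed continuous embedding of $\phi_0$ into $\phi$. Finally, $\theta^{-1}(S)$ is in $\Gamma$ and its preimage under $\phi_0$ is $\pi^{-1}(P)=P$, so $\phi_0$ belongs to the class by Proposition \ref{complexity}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro:lower}]
Again set $n=m-1$. For $k\le n$, let $Y_k$ be $N_k$ with the Polish topology obtained by viewing it as the space of infinite branches through $(T,\le_k)$. Its basic clopen sets are $\{b\mid t\in b_k\}$. The computation opening the proof of Proposition \ref{complexity} shows that open subsets of $Y_k$ are relatively $\Sig{k+1}$ in the usual topology of $N_k$. Started at level $k$, it shows that $P$ is $\Pii{n-k+2}$ in $Y_k$.

Define $\phi_k\colon\K\to Y_k\sqcup\{\infty\}$ by $\phi_k(x)=x$ if $x\in P$, and $\phi_k(x)=\infty$ otherwise. These $m$ functions are Borel but not Baire class $m$. So it is enough to show that if $j<k\le n$, then no function that is not Baire class $m$ embeds into both $\phi_j$ and $\phi_k$.

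Suppose otherwise. Then there is a closed set $L\subseteq\K$ such that $\phi_k\upharpoonright L$ is not Baire class $m$ and has a closed continuous embedding $(\psi,\theta)$ into $\phi_j$. The first property implies that $L\cap P$ is not $\Sig{n+2}$. In particular, $L\setminus P$ has more than one point, so $\theta(\infty)=\infty$, and hence $\psi(L\cap P)\subseteq P$. Since $\phi_k=\theta^{-1}\phi_j\psi$ on $L$ and $j+1\le k$, there are $\Sig k$ sets $U_t\subseteq L$ with $U_t\cap P=\{b\in L\cap P\mid t\in b_k\}$.

Let $Q$ be the set of $x\in L$ for which $\{t\mid x\in U_t\}$ is an infinite set of initial segments of $x$ that is linearly ordered and downward closed under $\le_k$. Then $Q$ is $\Pii{k+1}$ and contains $L\cap P$. By Proposition \ref{branches}(1), $Q\subseteq N_k$ and $b_k=\{t\mid b\in U_t\}$ for all $b\in Q$, so the inclusion of $Q$ into $Y_k$ is $\Sig k$-measurable. As $P$ is $\Pii{n-k+2}$ in $Y_k$, it follows that $L\cap P=Q\cap P$ is $\Pii{n+1}$, a contradiction.
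\end{proof}

\end{document}
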